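# Balancing window weights: a short proof of the Kaufmann–Penner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann and Penner proved that gluing weighted arc families makes the integral homology of their arc spaces a modular bi-operad, and they described its algebras. The difficulty is that two windows can be glued only when their weights agree. We show by one explicit homotopy that imposing any set of such equalities leaves the homotopy type unchanged. The homology operations and their associativity then follow formally. We also prove the remaining assertions of their main theorem.

## 1. Introduction

**Known results.** Kaufmann, Livernet and Penner [KLP] constructed a cyclic operad of weighted arc families and proved the Batalin–Vilkovisky (BV) identity in its homology. Weights on two different surfaces can be matched by rescaling. This is impossible for two windows of the same surface.

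Kaufmann and Penner [KP] added open windows and self-gluing. Their main theorem is Theorem B below. Its hard part is the passage to homology, proved in [KP, §A.5 and Appendix C]. That proof uses two flows for each window, a case analysis of their critical times, auxiliary surfaces with a larger class of arcs, and three lemmas constructing associativity homotopies. The later accounts [K1, K2] refer to that proof, and I know of no other.

The degree-zero presentation goes back to Lewellen [L]; see also Lauda and Pfeiffer [LP]. Doubek and Markl [DM] gave a combinatorial proof of the Kaufmann–Penner version using modular completions.

**What is new.** Let $X(F)$ be the Kaufmann–Penner space of a surface $F$, and let $\mu_w$ be the weight of a window $w$. Call two windows *alike* if both are open or both are closed. For a set $J$ of pairs of like windows, put
$$X_J(F)=\{x\in X(F):\ \mu_v(x)=\mu_w(x)\text{ for all }\{v,w\}\in J\}.$$

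**Theorem A.** *For every $F$, connected or not, and every $J$, the inclusion $\iota_J:X_J(F)\to X(F)$ is a homotopy equivalence.*

Gluing is a map $g_J$ defined on $X_J(F)$, so the homology operation is $(g_J)_*(\iota_J)_*^{-1}$. This formula treats all four kinds of gluing at once and inherits associativity from the spaces. No flows are compared and no associativity homotopies are constructed.

Theorem A also shortens the rest of the proof. In addition, we obtain the BV identity in a stronger form: its two sides vanish separately.

**Credits and inputs.** Deleting arcs that return to a window and then joining neighbouring bands is an idea of [KP]. Lemma 3 gives it a closed form that preserves every other weight. Sliding leaves past a marked point, in Lemma 2, is in the spirit of Hatcher's flow [H1]. Gluing of bands comes from [KLP]. The use of corner arcs and the outline of the transitivity argument come from [KP]. For closed windows, independence of the weights has an analytic counterpart in Strebel theory [Lo], which we do not use.

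No result of [KP] is assumed. We use elementary surface topology [FM] and the two classical connectivity theorems that [KP] also uses. They are stated in §6.

## 2. Definitions and statement

### Surfaces and families

A *surface* $F$ is a compact oriented surface, each of whose components has boundary, with finitely many punctures and boundary marked points. Each boundary circle has a marked point. Punctures and marked points are labelled by subsets of a fixed set of branes. A boundary point labelled $\emptyset$ must be alone on its circle, and is called a *base point*.

We delete the punctures and all boundary marked points except the base points. The components of $\partial F$ are then the *windows*. A window is a line (*open*) or a circle with a base point (*closed*). The *cylinder* is the annulus with two closed windows. The *bigon* is the disc with two open windows.

A *wall* is a boundary component of the universal cover of a component of $F$. An embedded arc with ends on windows is *essential* if its lifts join distinct walls. These are the $\beta$-arcs of [KP]. Arcs are taken up to isotopy, with ends avoiding the base points.

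A *system* is a set of distinct, disjoint essential arcs. A *family* is a nonnegative linear combination of the arcs of a system. The families supported on one system form a *cone*. The weight $\mu_w(x)$ is the sum of the coefficients of $x$ over all arc ends on $w$.

Let $MC(F)$ be the pure mapping class group, and put
$$X(F)=\{x:\mu_w(x)>0\text{ for every }w\}/MC(F),$$
with the topology obtained by gluing the cones. The spaces $\widetilde{Arc}(n,m)$ of [KP] are disjoint unions of such spaces. We have $X(F\sqcup F')=X(F)\times X(F')$. We exclude components with no essential arcs: a disc with one window, and a once-punctured disc with a closed window.

If $J$ consists of disjoint pairs of like windows, $F/J$ is obtained by identifying each pair, reversing orientation. Base points are matched and then forgotten. Deleted points that become identified receive the union of their labels. Each component of $F/J$ must retain a window. The glued windows are called *seams*.

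### Decompositions and moves

The *pieces* are the following surfaces.

- $\mathsf T$: a disc with three open windows.
- $\mathsf Z$: an annulus with one open and one closed window.
- $\mathsf Z_1$: a disc with one open window and one puncture labelled $\emptyset$.
- $\mathsf P,\mathsf P_1,\mathsf P_2$: a sphere with $3-k$ closed windows and $k$ punctures, for $k=0,1,2$.

A *decomposition* (a "generalized pants decomposition" in [KP]) is an isotopy class of seams cutting $F$ into pieces. We suppress cylinders, which act as identities. A *quasi-triangulation* is a decomposition using only $\mathsf T,\mathsf Z,\mathsf Z_1$.

The number
$$e(F)=\chi(F)-\tfrac12\#\{\text{open windows}\}$$
is additive under gluing and negative on each piece. Every connected surface other than the cylinder and bigon has a decomposition. Take a pants decomposition if all labels are empty, and a quasi-triangulation otherwise.

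A *move* changes the decomposition of a subsurface assembled from pieces. The moves are given by figures in [KP]. We describe them in words, by their supports (cf. [KP, §3.3]), allowing all labels for which they make sense.

1. A *flip* changes the diagonal of a quadrilateral. A *quasi-flip* exchanges the two quasi-triangulations of a bigon with one hole, where the hole is a closed window or an $\emptyset$-puncture.
2. An *A-move* replaces the pants curve of a four-holed sphere by one crossing it twice. An *S-move* replaces the pants curve of a one-holed torus by one crossing it once. Holes may be punctures.
3. The *Cardy move* and the four *duality moves* exchange a decomposition without open seams for a quasi-triangulation. The support has one marked point on each boundary circle. For Cardy it is an annulus. For duality it is a pair of pants, a once-punctured annulus, a twice-punctured disc, or a one-holed torus.

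### Algebras

An *algebra* has graded vector spaces $\mathcal C$ and $\mathcal A_{AB}$, for nonempty labels $A,B$. It has nondegenerate graded symmetric pairings on $\mathcal C$ and between $\mathcal A_{AB}$ and $\mathcal A_{BA}$. Each homology class gives a multilinear form with one argument per window, linearly in the class and naturally under homeomorphisms. Gluing windows with matching labels corresponds to contraction. The point classes of the cylinder and bigon give the pairings. Frobenius algebras are not required to have units, since discs with one window are absent.

**Theorem B (Kaufmann–Penner).**

**(a)** *There are continuous, natural, associative gluing maps $g_J:X_J(F)\to X(F/J)$ preserving the remaining weights. They give a c/o structure on spaces and on chains.*

**(b)** *They induce a modular bi-operad structure on integral homology, graded by genus for closed gluings and by $1-\chi$ for open gluings.*

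**(c)** *A decomposition expresses every family as a gluing of families on its pieces, linearly on each cone. Thus two decompositions give families of relations. The moves act transitively on the decompositions of a connected surface.*

**(d)** *Each $X(F)$ is path connected. In degree zero the pieces generate, and the moves are a complete set of relations. If $\emptyset$-punctures are excluded, then $\mathsf T,\mathsf P,\mathsf Z$ generate, with the five independent relations (R1)–(R5) of §7 as a complete set.*

**(e)** *In an algebra, $\mathcal C$ is a commutative Frobenius BV algebra with operator $\Delta$, and $\bigoplus\mathcal A_{AB}$ is a coloured Frobenius algebra. There are central homomorphisms $i_A:\mathcal C\to\mathcal A_{AA}$ satisfying the Cardy equation and $i_A\Delta i_B^*=0$. On the pieces and the cylinder, the operations of all degrees are generated by those of degree zero and $\Delta$.*

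## 3. Leaves, continuity and gluing

Draw a family $x$ as foliated bands whose widths are its coefficients. Slide the bands together so that they cover the windows. The leaf ends on $w$ are then parametrized by $s\in[0,\mu_w(x)]$, following the boundary orientation and starting at the base point if $w$ is closed. We ignore null sets of leaves.

A system has a unique arrangement up to isotopy. Hence $x$ determines the class of the leaf at $(w,s)$ and the position of its other end. On a cone, the positions of the edges of the bands are linear in $x$.

Our constructions move or reconnect leaves, preserving transverse measure, to produce new disjoint essential arcs. These fall into finitely many isotopy classes and define a family
$$x'=\frac12\sum_w\int_0^{\mu_w(x)}\ell'(w,s)\,ds .$$
Here $\ell'(w,s)$ is the class of the new leaf that inherits the end $(w,s)$, or $0$ if that end disappears.

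**Lemma 1.** *Consider an equivariant construction of this form, possibly with real parameters. Suppose that, along every convergent sequence of inputs in a cone, $\ell'(w,s)$ is eventually equal to its value at the limit, for almost every $(w,s)$. Then the construction is continuous modulo mapping classes.*

*Proof.* By bounded convergence, the coefficients of $x'$ converge in the $\ell^1$ norm. It remains to compare topologies.

The group $MC(F)$ acts by $\ell^1$-isometries. Each orbit is uniformly discrete, because its members have the same finite set of coefficients. So the $\ell^1$ quotient is a metric space.

There are finitely many orbits of systems. The disjoint union of representative cones maps continuously onto this metric space. The map preserves the sum of the coefficients, so it is proper, and hence a closed quotient map. This remains true after multiplying by a Euclidean parameter space and restricting to the preimage of a subspace. Thus the two topologies agree, and continuity can be tested on cones. ∎

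**Proof of B(a).** For each glued pair $\{v,w\}$ of common weight $L$, join the end $(v,s)$ to $(w,L-s)$. Keep the chains of leaves that begin on an unglued window. This also makes sense when some weights are zero.

*Almost every such chain terminates.* Let $f$ mean "traverse a leaf and cross the seam." It is a partially defined measure-preserving injection on leaf ends, and its image contains no unglued end. Let $N$ be the set of unglued ends whose chains never terminate. The sets $f^k(N)$ are disjoint and have equal measure, so $N$ is null.

*The resulting arcs are essential.* The universal cover of a component of $F/J$ is a tree of universal covers of components of $F$, joined along walls. A lifted chain never leaves one of these through the wall by which it entered. It therefore does not backtrack in the tree, and its ends lie on distinct walls.

Almost every chain passes through finitely many interiors of bands. Its itinerary, and hence its class, survives a small change of coefficients. Lemma 1 gives continuity.

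The unglued weights are unchanged, and the construction commutes with homeomorphisms and disjoint unions. Gluing in two stages produces the same chains as gluing at once, so
$$g_K\circ g_J=g_{J\sqcup K}\qquad\text{on }X_{J\sqcup K}(F).\tag{1}$$
Equivariance and (1) are the axioms of a c/o structure. The chain-level structure is, by definition, obtained by applying these continuous maps to parametrized families with matching weights. ∎

## 4. Balancing the weights

We raise the open weights and lower the closed ones.

**Lemma 2 (open windows).** *Let $F$ be connected and not the bigon. There is a continuous map $E(x,t,M)\in X(F)$, defined for $x\in X(F)$, $t\in[0,1]$ and $M\ge\max_w\mu_w(x)$, with $E(x,0,M)=x$. It preserves the closed weights and changes each open weight $\mu_w$ to $(1-t)\mu_w+tM$.*

*Proof.* For an open window $w$, let $w^+$ and $w^-$ be the next and previous windows on its boundary circle; they may equal $w$. Let $c_w$ be the *corner arc* from $w$ to $w^+$, running around the deleted point between them. Corner arcs can be added to any family.

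Similarly, each wall $\lambda$ over an open window has a successor $\lambda^+$, and succession is a bijection on these walls. An arc is a corner arc exactly when its lifts join a wall to its successor. If $\lambda^+=\lambda$ or $\lambda^{++}=\lambda$, then a power of a boundary circle is null-homotopic, and $F$ is a disc with at most two windows. These cases are excluded, so the $c_w$ are essential and distinct.

Write $x=y+\sum k_wc_w$, where $y$ contains no corner arc, and put $\nu_w=\mu_w(y)$. In every open window $w$ simultaneously, slide the last fraction $t/2$ of the leaf ends of $y$ past the marked point into $w^+$. Call the result $y_t$.

The leaves remain disjoint. Each end of a lifted leaf stays on its wall or moves to the successor. The two ends could therefore reach the same wall only if the leaf was a corner arc. So the leaves remain essential. Lemma 1 shows that $y_t$ is continuous in $(x,t)$.

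Define
$$E(x,t,M)=y_t+\sum_{w\text{ open}}\Big((1-t)k_w+\frac t2(M-\nu_w)\Big)c_w .$$
All coefficients are nonnegative. The weight of an open window $w$ is
$$\Big(1-\frac t2\Big)\nu_w+\frac t2\nu_{w^-}+(1-t)(k_w+k_{w^-})+\frac t2(2M-\nu_w-\nu_{w^-}).$$
Since $\mu_w(x)=\nu_w+k_w+k_{w^-}$, this equals $(1-t)\mu_w(x)+tM$. ∎

**Lemma 3 (closed windows).** *Let $F$ be connected and not the cylinder, and let $w$ be a closed window. There is a continuous map $L_w(x,b)\in X(F)$, defined for $x\in X(F)$ and $0<b\le\mu_w(x)$, with $L_w(x,\mu_w(x))=x$. It changes the weight of $w$ to $b$ and preserves all other weights.*

*Proof.* First work in the cone of a system in which no arc has both ends on $w$.

*Blocks.* Fix a wall $\tilde w$ over $w$. The lifted arcs starting on $\tilde w$ form a sequence indexed by $\mathbb Z$. Two that end on the same wall bound a rectangle. Every arc between them is trapped in that rectangle, and so ends on that wall too. Thus the sequence splits into consecutive *blocks*, and different blocks end on different walls.

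The blocks are finite. Otherwise some block contains an arc and its translate under the deck transformation corresponding to $w$. The translates of the rectangle between them form a strip that is open and closed in the universal cover. Then $F$ is the cylinder.

Parametrize the leaf ends on $\tilde w$ by $\mathbb R$, with period $\mu=\mu_w(x)$. The blocks occupy intervals whose endpoints are linear in $x$. Let $a_1,\dots,a_k$ be their lengths over one period, and put
$$h(s)=\text{distance from $s$ to the nearest endpoint of a block interval}.$$
Blocks of length zero do not affect $h$. So $h$ depends only on $x$, not on the chosen cone.

There is a unique $\tau$ with $0\le\tau<\max h$ and
$$\sum_j\max(a_j-2\tau,0)=b.\tag{2}$$
It is continuous in $(x,b)$, since
$$\tau=\max_{\emptyset\ne I\subset\{1,\dots,k\}}\frac{\sum_{j\in I}a_j-b}{2|I|}.$$

*Surgery.* Attach an external collar $(\mathbb R/\mu\mathbb Z)\times[0,\tau+1]$ to $w$, and move the base point vertically to the new boundary. Extend the leaves with $h(s)>\tau$ vertically across the collar.

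For $0<r<\tau$, with $r$ different from every $a_j/2$, consider the components $(s,s')$ of $\{h<r\}$. Each is an interval shorter than $\mu$, and each point with $h=r$ is an endpoint of exactly one of them. Join the leaves at $s$ and $s'$ by the arch
$$(s,0)\to(s,r)\to(s',r)\to(s',0).$$
The vertical segments lie below the graph of $h$ and the horizontal ones lie above it, so the new leaves are disjoint. Since $h$ has slopes $\pm1$, the matching preserves measure.

No old leaf has two ends on $w$. Each joined leaf therefore consists of exactly two old leaves and one arch. Their lifts belong to different blocks, because $(s,s')$ contains a zero of $h$. So the joined leaf is essential.

Let $L_w(x,b)$ be the resulting family. All ends on other windows survive. By (2), the surviving ends on $w$ have measure $b$. If $b=\mu$, then $\tau=0$ and nothing changes.

*Continuity.* The partner of a point $s$ with $h(s)=r<\tau$ is found as follows. Leave its block by the nearer end, skip the blocks shorter than $2r$, and enter the next block to depth $r$. For almost every $s$, all these comparisons are strict, and both $s$ and its partner lie in the interiors of bands. The same two bands are then joined after any small change of $(x,b)$ in the cone. The condition $h(s)>\tau$ is also open. Lemma 1 applies.

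*General families.* Write $x=y+z$, where $z$ consists of the arcs with both ends on $w$. If $b\ge\mu_w(y)$, set $L_w(x,b)=y+\rho z$, with $\rho\in[0,1]$ chosen to give weight $b$. This is continuous even at $z=0$, because $\rho$ is bounded. If $b\le\mu_w(y)$, all weights of $y$ are positive, and we set $L_w(x,b)=L_w(y,b)$. Both formulas give $y$ when $b=\mu_w(y)$. ∎

**Proof of Theorem A.** Let $\mu_{\min}$ and $\mu_{\max}$ be the least and greatest window weights of $x$, taken over all components. There is a homotopy $H_t$ of $X(F)$, with $H_0=\mathrm{id}$, such that
$$\mu_w(H_tx)=\begin{cases}(1-t)\mu_w(x)+t\mu_{\max},&w\text{ open},\\ (1-t)\mu_w(x)+t\mu_{\min},&w\text{ closed}.\end{cases}$$
On a cylinder or bigon the two weights are equal, so we just rescale. On every other component, apply Lemma 2 and then apply Lemma 3 to the closed windows in a fixed order.

This homotopy preserves $X_J(F)$, and $H_1$ maps all of $X(F)$ into $X_J(F)$. Hence $H_1$ is a homotopy inverse of $\iota_J$. ∎

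## 5. The homology operations

**Proof of B(b).** Define
$$\Gamma_J=(g_J)_*(\iota_J)_*^{-1}:H_*(X(F);\mathbb Z)\to H_*(X(F/J);\mathbb Z).$$
For every cycle $z$ in $X_J(F)$ we have $\Gamma_J[z]=[g_Jz]$. So any procedure that deforms a cycle until its weights match and then glues, as in [KP], computes $\Gamma_J$.

By Theorem A, every class has a representative $z$ in $X_{J\sqcup K}(F)$. Then $g_Jz$ lies in $X_K(F/J)$, and (1) gives
$$\Gamma_K\Gamma_J[z]=[g_Kg_Jz]=\Gamma_{J\sqcup K}[z].\tag{3}$$
The maps $\Gamma_J$ are natural under homeomorphisms. If $J$ involves only the first of two surfaces, then $\Gamma_J(\alpha\times\beta)=\Gamma_J(\alpha)\times\beta$.

Define self-gluing by $\Gamma_{\{v,w\}}(\alpha)$, and gluing of two surfaces by $\Gamma_{\{v,w\}}(\alpha\times\beta)$. By (3), every iterated composite is a single $\Gamma_J$ applied to a cross product. This gives all the modular operad identities, including those mixing open and closed gluings.

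Genus is additive under closed gluing and increases by one under closed self-gluing. An open gluing lowers the total Euler characteristic by one, so $1-\chi$ behaves in the same way for open gluings. ∎

Everything so far holds verbatim if one also divides by permutations of equally labelled punctures.

## 6. Decompositions

### Homology of the pieces

A point of $X(\text{cylinder})$ is determined by its weight $L$ and an offset $\theta\in\mathbb R/\mathbb Z$: the end $s$ on one window is joined to $\theta L-s \pmod L$ on the other. Thus
$$X(\text{cylinder})\cong\mathbb R_{>0}\times S^1.$$
Let $\Delta$ be the class of the circle. It is unchanged by exchanging the two windows. Gluing such a cylinder to a closed window shifts the leaf ends by $\theta L$ relative to the base point. We call this *rotating* the window. The cylinder with $\theta=0$ and the bigon act as identities.

**Lemma 4.** *If $F$ is a piece with $n$ closed windows, rotating them gives a homotopy equivalence $(S^1)^n\to X(F)$.*

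*Proof.* By Theorem A we may restrict to families in which like windows have equal weights. On $\mathsf P$ or $\mathsf P_1$, an arc with both ends on one window would make that window heavier than the others. Ignoring base points, the remaining families are these:

- on $\mathsf T$ or $\mathsf P$, the three arcs joining distinct windows, with equal coefficients;
- on $\mathsf P_1$, a multiple of the arc joining the two windows;
- on $\mathsf P_2$ or $\mathsf Z_1$, a multiple of the unique essential arc;
- on $\mathsf Z$, a positive multiple of the crossing arc plus a nonnegative multiple of the corner arc.

In each case the coefficients range over a convex set. Modulo $MC(F)$, the only further data are the positions of the $n$ base points on their circles of leaf ends. On $\mathsf P_2$ the two ends of the arc cannot be interchanged, since the punctures are fixed. So the restricted space is the product of a convex set and $(S^1)^n$. ∎

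### Cutting and connectedness

Fix a decomposition $F=F'/J$, where $F'$ is the disjoint union of the pieces. Isotope a system to cross the seams as few times as possible. Its segments are essential in their pieces, since an inessential segment would give a removable bigon with a seam. Cutting is therefore a linear map from its cone to families on $F'$ with matching weights, and gluing recovers the original family. A seam that is missed has weight zero. This proves the first assertion of B(c).

**Lemma 5.** *$X(F)$ is path connected.*

*Proof.* We may assume that $F$ is connected. The cylinder and bigon are clear, so fix a decomposition $F=F'/J$. By Theorem A and Lemma 4, $X_J(F')$ is path connected. Its image under $g_J$ contains every point of $X(F)$ whose arcs cross all the seams in minimal position.

Any system extends to one whose complementary regions are discs with at most one deleted point. To see this, add nonseparating arcs in regions that are not discs, and then add arcs separating the deleted points. The enlarged system meets every seam. Otherwise a seam would cut off a disc with one window, or a once-punctured disc with a closed window. These have $e\ge0$ and so are not unions of pieces.

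Increasing the coefficients of the added arcs from zero now joins any point of $X(F)$ to the image of $g_J$. ∎

### Transitivity

We use two classical results about connected surfaces.

- **(I)** Any two pants decompositions are related by A-moves and S-moves [HT, H2].
- **(II)** Any two quasi-triangulations are related by flips and quasi-flips [P, H1].

The form of (II) needed here follows from [H1]. Regard the holes as unmarked boundary circles, and let $V$ be the set of points with nonempty label. Hatcher's complex of arc systems with endpoints in $V$ is contractible or homeomorphic to a sphere. It is therefore connected when maximal systems have at least two arcs. Now induct on the number of arcs by cutting along a shared arc. With one arc, the only possible changes are the flip and the quasi-flip.

**Proof of transitivity in B(c).** If all labels are empty, use (I). Otherwise it suffices, by (II), to move every decomposition to a quasi-triangulation.

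Call $\mathsf T,\mathsf Z,\mathsf Z_1$ the *open pieces*. If there is no open piece, some $\mathsf P_1$ or $\mathsf P_2$ has a puncture with nonempty label. A duality move on that piece creates open pieces.

Suppose there is an open piece and also a closed seam. Then some closed seam borders a $\mathsf Z$. Otherwise the open pieces would be glued only to each other, along open seams, and by connectedness they would exhaust $F$.

Across this seam lies a different piece, of type $\mathsf Z,\mathsf P,\mathsf P_1$ or $\mathsf P_2$. Apply the Cardy move or a duality move to the union of the two pieces along that seam. This replaces them by open pieces and reduces the number of closed seams by one. When no closed seam remains, we have a quasi-triangulation. ∎

The duality move on the one-holed torus was not needed.

## 7. Generators, relations and algebras

**Proof of B(d).** By Lemma 5, degree-zero homology is freely spanned by homeomorphism types of surfaces, and its operations are gluings of surfaces. Take the pieces as generators, each with the symmetries of its surface, and regard the cylinder and bigon as identities.

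A formal composite is a graph decorated by pieces, or equivalently a decomposed surface up to homeomorphism. Two composites agree in homology exactly when they decompose the same surface. By B(c), the moves are a complete set of relations.

Now exclude $\emptyset$-punctures. Every connected surface other than the cylinder and bigon then decomposes into copies of $\mathsf T,\mathsf P,\mathsf Z$. Read these as the open product, the closed product and the map $i_A$, respectively. Starting from such a decomposition, the transitivity argument never introduces another kind of piece. The S-move does not change the graph. The other moves it uses give the following relations, with Koszul signs understood.

| | Move | Relation |
|---|---|---|
| (R1) | flip on $\mathsf{TT}$ | the open product is associative |
| (R2) | A-move on $\mathsf{PP}$ | the closed product is associative |
| (R3) | quasi-flip on $\mathsf{TZ}$ | $i_A(c)\,a=a\,i_B(c)$ for $a\in\mathcal A_{AB}$ |
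| (R4) | duality, $\mathsf{PZ}\leftrightarrow\mathsf{TZZ}$ | $i_A(cc')=i_A(c)\,i_A(c')$ |
| (R5) | Cardy, $\mathsf{ZZ}\leftrightarrow\mathsf{TT}$ | $i_Bi_A^*=m^{BAB}\circ\tau_{12}\circ(m^{ABA})^*$ |

In (R5), the two triangles share two seams. The map $(m^{ABA})^*:\mathcal A_{AA}\to\mathcal A_{AB}\otimes\mathcal A_{BA}$ is the triangle read with two outputs, $\tau_{12}$ exchanges the factors, and $m^{BAB}$ is the product. Thus (R1)–(R5) are complete.

For independence, consider the five graphs $\mathsf{TT},\mathsf{PP},\mathsf{TZ},\mathsf{PZ},\mathsf{ZZ}$ with one seam, the last joined along closed windows. Each is changed by its own relation. None contains either side of any of the other four relations. So no relation follows from the others. ∎

**Proof of B(e).** The form $\langle ab,c\rangle$ is cyclically invariant for $\mathsf T$ and fully symmetric for $\mathsf P$. Together with (R1)–(R5), this gives the Frobenius structures, commutativity, the central homomorphisms and the Cardy equation.

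By Lemma 4, the homology of a piece has a basis obtained from its point class by gluing $\Delta$ to subsets of its closed windows. The homology of the cylinder is spanned by the identity and $\Delta$. In particular $\Delta^2=0$. The symmetry of the cylinder makes $\Delta$ self-adjoint.

If all windows of $F$ are open, then $x\mapsto(1-t)x+t\sum_wc_w$ contracts $X(F)$. The class $i_A\Delta i_B^*$ has degree one on such a surface, so it vanishes.

It remains to prove the BV identity. We show that
$$\Delta(ab)\,c=0,\tag{4}$$
$$\Delta(abc)+\Delta(a)bc+(-1)^{|a|}a\Delta(b)c+(-1)^{|a|+|b|}ab\Delta(c)=0.\tag{5}$$
The seven-term BV identity equates the left side of (5) with a signed sum of $\Delta(ab)c$, $a\Delta(bc)$ and $b\Delta(ac)$. So it follows from (4), (5) and commutativity. Both equations are statements in $H_1(X(S))$, where $S$ is the sphere with four closed windows.

*Proof of (4).* Cut $S$ into two pairs of pants. In each, join the two outer windows by an arc of weight $1$, and join one of them to the seam by an arc of weight $\varepsilon$. Glue the pants through a cylinder of weight $\varepsilon$ and offset $\theta$. As $\theta$ varies, this loop represents $\Delta(ab)c$.

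The two arcs of weight $1$ already define a point of $X(S)$, and the loop stays within $\ell^1$-distance $\varepsilon$ of it. Letting $\varepsilon\to0$ contracts the loop.

*Proof of (5).* Let $R_\theta$ rotate all four windows by $\theta$. By self-adjointness of $\Delta$, the left side of (5) is the class of an orbit of $R$. We show that this orbit is null-homotopic.

Place the windows at the vertices of a tetrahedron. Give its three pairs of opposite edges coefficients $p,q,r\ge0$ with $p+q+r=1$. The half-turns of the tetrahedron preserve each pair and are transitive on vertices. So the bands have the same cyclic order at every window, say $(p,q,r)$. For the mirror tetrahedron the order is $(p,r,q)$. Put each base point just before the $p$-band. This gives two maps $\Theta_+,\Theta_-$ from the 2-simplex to $X(S)$.

Along a side of the simplex, the arcs form a 4-cycle cutting $S$ into two discs. A point of $X(S)$ there is determined by the coefficients and the positions of the base points. Hence $\Theta_+=\Theta_-$ on the sides $q=0$ and $r=0$. On the side $p=0$ the orders are $(q,r)$ and $(r,q)$, so $\Theta_-=R_r\Theta_+$.

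Put $\gamma(r)=\Theta_+(0,1-r,r)$. The paths $\gamma(r)$ and $R_r\gamma(r)$ are homotopic relative to their endpoints, since each is homotopic to the common path along the other two sides. The square $(\theta,r)\mapsto R_\theta\gamma(r)$ shows that the second path is also homotopic to an orbit of $R$ followed by $\gamma$. So the orbit is null-homotopic.

This proves (5) and completes the proof of Theorem B. ∎
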